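# Ordering threshold of power-law diluted random-field Ising rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ground state of the Gaussian random-field Ising model on a ring of $L$ spins in which, besides the nearest-neighbor bonds, two spins at distance $r$ are coupled with probability $\simeq Ar^{-1-\sigma}$. Numerical work has suggested a positive critical field at the borderline value $\sigma=1/2$. We prove that there is none: for $\sigma\ge 1/2$ the magnetization vanishes as $L\to\infty$ for every field strength $h>0$. For every $\sigma<1/2$ and $A>0$ the ground state is ferromagnetic at weak fields. At and near the borderline we determine the threshold, including its constant. As $\Lambda=\min\{\ln L,(1/2-\sigma)^{-1}\}\to\infty$, the magnetization drops from one to zero at $h\simeq4\sqrt2A/\sqrt{\ln\Lambda}$.

## I. INTRODUCTION

Whether a ferromagnet survives a weak quenched random field is decided, according to Imry and Ma [1], by comparing the cost of a domain with the field fluctuations inside it. For the short-range random-field Ising model this gives the lower critical dimension two, as was later proved [2,3]. In a chain with couplings $r^{-1-\sigma}$, a domain of length $\ell$ costs $\ell^{1-\sigma}$ and gains $h\sqrt\ell$. The value $\sigma=1/2$ therefore acts as the lower critical dimension [4], and at this value the comparison is inconclusive.

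For the fully connected chain with deterministic couplings, the qualitative picture is settled. Aizenman and Wehr [3] excluded order for $\sigma\ge1/2$; see Ref. [5] for the borderline value. Cassandro, Orlandi and Picco [6] proved order for $2-\log_23<\sigma<1/2$ with a strong nearest-neighbor coupling, and Ding, Huang and Maia [5] extended this to all $\sigma<1/2$ without that assumption. The lengths of runs of equal spins for $\sigma\geq1/2$ were studied in Ref. [7]. None of these works locates the critical field. A functional renormalization-group study [8] could follow the critical point up to $\sigma\approx0.46$.

Simulations use a diluted model, in which the bonds have fixed strength and their probability decays with distance. From exact ground states of up to $2^{19}$ spins, Dewenter and Hartmann [9] concluded that the data at $\sigma=1/2$ support a positive critical field, $h_c\approx3.7$ for six long bonds per spin. Leuzzi and Parisi [10] also found $h_c>0$ on a closely related graph. We know of no rigorous result for the diluted model. Dilution adds a real difficulty: only about $\ell^{1-\sigma}$ bonds leave a domain, so a vanishing fraction of misaligned spins could in principle change the whole wall energy.

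Here we determine for which $\sigma$ the model of Ref. [9] orders, and we find its ordering threshold asymptotically near $\sigma=1/2$. Several ideas are borrowed. We control the field by concentration of an energy difference that is odd in the disorder, following Ding and Zhuang [11], combined with coarse graining [12]. The step which improves a small density of minority spins is modeled on the density estimate for nonlocal minimal surfaces [13]. The proof of disorder refines the Aizenman–Wehr argument in its quantitative form [14,15].

The article is organized as follows. We first define the model and state the theorem. We then derive comparison inequalities for ground states and introduce the observables used in the proofs. The ordered region, the borderline case and the region $\sigma>1/2$ are treated in turn, and we close with a conclusion and an outlook.

## II. MODEL

Spins $S_x=\pm1$ sit on a ring of $L=2^n\ge8$ sites, with Hamiltonian

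$$\mathcal H=-\sum_{x<y}\varepsilon_{xy}S_xS_y-\sum_xB_xS_x .$$

The fields $B_x$ are independent centered Gaussians of variance $h^2$. Neighbors are always joined by a bond, $\varepsilon_{xy}=1$. Every other bond is present independently with probability $1-e^{-\lambda_{xy}}$, where

$$\lambda_{xy}=A\,d_{xy}^{-1-\sigma},\qquad d_{xy}=\frac L\pi\sin\frac{\pi|x-y|}{L},$$

and $|x-y|$ is the distance along the ring. In Ref. [9], $A$ is fixed by the mean number $z$ of long bonds per spin. It then converges as $L\to\infty$ to the solution of $2\sum_{r\ge2}(1-e^{-Ar^{-1-\sigma}})=z$. We treat $A$ as a parameter.

Let $[\,\cdot\,]$ denote the average over fields and bonds, and let $m=[\,|L^{-1}\sum_xS_x|\,]$ be the ground-state magnetization. For $\sigma\le1/2$ put

$$c_\sigma=\frac2{\sigma(1-\sigma)},\qquad \Lambda=\min\Big\{\ln L,\frac1{1/2-\sigma}\Big\},\qquad h_*(\sigma,L)=\frac{c_\sigma A}{\sqrt{2\ln\Lambda}} .$$

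**Theorem.** *Let $\sigma_0>0$ and $a,\delta\in(0,1)$, and let $A$ range over a compact subset of $(0,\infty)$. There are $h_0>0$ and $\Lambda_0<\infty$ such that, for all $L$ and all $\sigma_0\le\sigma\le1/2$:*

*(i) $m\ge1-a$ if $h\le\min\{h_0,(1-\delta)h_*\}$;*

*(ii) $m\le a$ if $h\ge(1+\delta)h_*$ and $\Lambda\ge\Lambda_0$.*

*(iii) Moreover, for $\sigma>1/2$ and $h>0$, $m\to0$ as $L\to\infty$.*

For $\sigma<1/2$, $h_*$ is bounded below uniformly in $L$, so (i) gives a ferromagnetic phase. For $\sigma=1/2$, $h_*\to0$, so (ii) gives $h_c=0$. Furthermore, any field $h_a$ at which $m$ equals a fixed level $a\in(0,1)$ obeys

$$h_a\simeq\frac{4\sqrt2\,A}{\sqrt{\ln\ln L}}\quad(\sigma=\tfrac12,\ L\to\infty),\qquad h_a\simeq\frac{4\sqrt2\,A}{\sqrt{\ln\frac1{1/2-\sigma}}}\quad(L\to\infty,\text{ then }\sigma\uparrow\tfrac12),\tag{1}$$

where $\simeq$ means that the ratio tends to one.

Heuristically, a marginal domain flips with probability about $\exp(-c_\sigma^2A^2/2h^2)$, and about $\Lambda$ length scales are marginal. The product of these two numbers is of order one at $h=h_*$.

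It is convenient to place a Poisson number of *links*, with mean $\lambda_{xy}$, on each pair of non-neighbors. A bond is present when there is at least one link. Neighbors get exactly one link, and $\lambda_{xy}=1$. For disjoint sets let $K(\Gamma,\Gamma')=\sum_{x\in\Gamma,y\in\Gamma'}\lambda_{xy}$. For $\sigma\le 1/2$, an interval $I$ of length $\ell\le L/2$ satisfies

$$K(I,I^c)\le C\ell^{1-\sigma},\qquad K(I,I^c)\simeq c_\sigma A\ell^{1-\sigma}\quad(1\ll\ell\ll L).$$

Until Sec. V D we assume $\sigma_0\le\sigma\le1/2$. Constants $c,C$ depend only on $\sigma_0$ and the range of $A$. Constants $C'$ may also depend on the auxiliary parameters $\delta,\eta,\tau,j_1,j_2,j_3$ introduced below.

## III. COMPARING GROUND STATES

For a set $W$, let $N_W(x)$ be the number of links from $x$ to $W^c$, and let $N_W(\Gamma)=\sum_{x\in\Gamma}N_W(x)$. For $\Gamma\subset W$, let $\partial_W\Gamma$ be the number of bonds between $\Gamma$ and $W\setminus\Gamma$.

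A *local ground state* on $W$ is a minimizer of

$$H_W^b=-\sum_{x<y\in W}\varepsilon_{xy}S_xS_y-\sum_{x\in W}(B_x+b_x)S_x$$

for some $b$ with $|b_x|\le N_W(x)$. Restricting a ground state, or a local ground state, to a subset gives a local ground state. The family of local ground states depends only on the *data* of $W$: its fields, its internal links and the numbers $N_W(x)$.

Let $S_W^\pm$ and $E_W^\pm$ be the minimizers and minima for $b=\pm N_W$. By ferromagnetic monotonicity, every local ground state almost surely lies between $S_W^-$ and $S_W^+$. Put

$$Y_W=\tfrac12(E_W^+-E_W^-),\qquad D_W=\{x:S_{W,x}^+\ne S_{W,x}^-\}.$$

Given the links, $Y_W$ is odd in the fields and $\partial Y_W/\partial B_x=-\mathbf 1_{x\in D_W}$. Gaussian concentration therefore gives

$$P(|Y_W|\ge y)\le2\exp\Big(-\frac{y^2}{2h^2|W|}\Big).\tag{2}$$

**Lemma 1.** *Let $S$ be a local ground state on $W$, and let $\Gamma\subset W$. If $F$ bonds join a minus spin in $\Gamma$ to a plus spin in $W\setminus\Gamma$, then $2F-N_\Gamma(\Gamma)\le Y_\Gamma$. The same holds with the signs exchanged and $Y_\Gamma$ replaced by $-Y_\Gamma$.*

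*Proof.* Write $N_x=N_\Gamma(x)$. On $\Gamma$, $S$ minimizes some $H_\Gamma^b$ with $b_x\ge2F_x-N_x$, where $F_x$ counts the bonds from $x$ to plus spins in $W\setminus\Gamma$. Thus

$$E_\Gamma^--\sum_x(b_x+N_x)S_x\le H_\Gamma^b(S)\le H_\Gamma^b(S_\Gamma^+)\le E_\Gamma^++\sum_x(N_x-b_x).$$

Hence $Y_\Gamma\ge\sum_{S_x=-1}b_x-\sum_{S_x=1}N_x\ge2F-N_\Gamma(\Gamma)$. ∎

**Lemma 2.** *Add $s$ to all fields in $W$, and partition $W$ into sets $W'$. Then*

$$\int_{-s_0}^{s_0}|D_W(s)|\,ds\le\sum_{W'}\sum_{x\in W'}N_W(x)\big(S^+_{W',x}(s_0)-S^-_{W',x}(-s_0)\big)\le2N_W(W).$$

*Proof.* Let $S(t,s)$ minimize $H_W^b$ with $b=tN_W$. The integral equals

$$Y_W(-s_0)-Y_W(s_0)=\frac12\int_{-1}^1\sum_xN_W(x)\big(S_x(t,s_0)-S_x(t,-s_0)\big)\,dt .$$

On each $W'$, the configuration $S(t,s)$ lies between $S^-_{W'}(s)$ and $S^+_{W'}(s)$. ∎

We also need an isoperimetric bound for the random graph.

**Lemma 3.** *Let $I$ be an interval of large length $r\le L/2$. With probability at least $1-e^{-r^{1/4}}$, every $\Gamma\subset I$ with $r^{3/4}\le|\Gamma|\le r/2$ satisfies*

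$$\partial_I\Gamma\ge c\,|\Gamma|^{1-\sigma}/\ln(r/|\Gamma|).$$

*Proof.* Fix $g=|\Gamma|$ and put $w=\gamma g^{1-\sigma}/\ln(r/g)$, with $\gamma$ a small constant. We may assume that $\Gamma$ cuts fewer than $w$ ring bonds in $I$.

Divide $I$ into blocks of length $\lfloor g/4w\rfloor$. Let $\Gamma_1$ be the union of the blocks inside $\Gamma$, and $\Gamma_2$ the union of those disjoint from it. The other blocks cover at most $g/4$ sites. So $|\Gamma_1|\ge3g/4$, and each site of $\Gamma_1$ has at least $3g/4$ sites of $\Gamma_2$ within distance $2g$.

The mean number of bonds between $\Gamma_1$ and $\Gamma_2$ is therefore at least $cg^{1-\sigma}$. By Chernoff's bound, fewer than half that many occur with probability at most $e^{-cg^{1-\sigma}}$. The type of block changes at most $2w$ times along $I$, so there are at most $(Cr/g)^{2w}\le e^{C\gamma g^{1-\sigma}}$ possible pairs $(\Gamma_1,\Gamma_2)$. Choose $\gamma$ small and sum over pairs and over $g$. ∎

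## IV. OBSERVABLES

A *cell* of level $k\le n-3$ is a dyadic interval $Q$ of length $\ell=2^k$. We write $tQ$ for the concentric interval of length $t\ell$. A subcell has *depth* $j$ if its level is $k-j$.

### A. Influence of the boundary

Let $\mu_k=[\,|D_Q|\,]/\ell$. By monotonicity, $\mu_k$ is nonincreasing in $k$. Outside $D_Q$, the ground state equals $(S_Q^++S_Q^-)/2$. Given the links, the sums of this quantity over different cells are independent and centered. Hence

$$m\le\mu_k+\sqrt{2^k/L}.\tag{3}$$

### B. Pure cells and good cells

Fix a small $\eta>0$ and a large integer $j_1$. Given a local ground state on $3Q$, call $Q$ *plus* if at most $3\eta\ell$ spins in $3Q$ are minus. Define *minus* symmetrically. Such cells are *pure*, and all others are *mixed*.

A site $x\in Q$ is *exceptional* if some local ground state on $3Q$ makes $Q$ pure while $S_x$ has the opposite sign. Let $U_Q$ be the set of exceptional sites. We weigh sets by their sites and by their links:

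$$w_Q(\Gamma)=\frac{|\Gamma|}\ell+\frac{N_{3Q}(\Gamma)}{\ell^{1-\sigma}},\qquad u_Q=w_Q(U_Q).$$

The cell $Q$ is *good* if every local ground state on $3Q$ has the following two properties.

- **(G1)** If $Q$ is pure, both of its halves are pure with the same sign.
- **(G2)** For some $1\le j\le j_1$, at most $\frac12 2^{j(1-\sigma)}$ subcells of depth $j$ are mixed.

Otherwise $Q$ is *bad*, which has probability $q_k$. Both $U_Q$ and goodness depend only on the data of $3Q$.

Each field or link variable affects the data of at most six intervals $3Q$ of a given level. We use two facts about functions $f_i$ of independent variables, when each variable enters at most six of them. The Hoeffding decomposition and the Cauchy–Schwarz inequality give $\operatorname{Var}\sum f_i\le6\sum\operatorname{Var}f_i$. If the $f_i$ are indicators, Finner's inequality [16] gives $[\prod f_i]\le\prod[f_i]^{1/6}$.

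### C. Pixels

Fix $\tau\le\eta2^{-j_1}$ and a large depth $j_3$, and put $\zeta=\tau2^{-j_3}$. Let $V=\frac52Q$. Cells of level $k-j_3$ are called *pixels*, and a pixel $P$ is *clean* if $u_P\le\zeta$.

Call $Q$ *regular* if the numbers of links and of bonds between $\Gamma$ and $\Gamma'$ are within $\tau\ell^{1-\sigma}$ of $K(\Gamma,\Gamma')$, for all disjoint unions $\Gamma,\Gamma'$ of pixels in $3Q$. Here $\Gamma'$ may also include $(3Q)^c$. The two means differ by at most $C'$, so by Chebyshev's inequality regularity fails with probability at most $C'\ell^{-1/2}$.

Given a local ground state on $3Q$, let $Z\subset V$ be a union of pixels containing all mixed and all unclean ones. Let $V_\pm$ be the union of the remaining plus or minus pixels. Adjacent pure pixels have the same sign, so a bond between $V_-$ and $V_+$ leaves $3P$ for both of its pixels $P$. Cleanness then gives:

**(F)** All but $\tau\ell$ spins in $V_-\cup V_+$ have the sign of their pixel. All but $3\tau\ell^{1-\sigma}$ bonds between $V_-$ and $V_+$ join two such spins.

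**Lemma 4.** *Suppose $|Z|\le\tau\ell$ and $K(V_-,V_+)\le C\ell^{1-\sigma}$. Then the state satisfies (G2), provided $j_1\eta^2$ exceeds a constant depending only on $C$, $\sigma_0$ and the range of $A$.*

*Proof.* For a mixed subcell $Q'$ of depth at most $j_1$, (F) gives $|V_\pm\cap3Q'|\ge\eta|Q'|$. For $x\ne y$ we have $\sum_{Q':\,x,y\in3Q'}|Q'|^{-1-\sigma}\le C\lambda_{xy}$. Sum this over $x\in V_-$ and $y\in V_+$. If $M_j$ subcells of depth $j$ are mixed, we obtain $\eta^2\sum_{j\le j_1}M_j2^{-j(1-\sigma)}\le C$. One of the terms $M_j2^{-j(1-\sigma)}$ is therefore at most $1/2$. ∎

## V. RESULTS

The parameters are chosen in the order $\eta,j_1,\tau,j_2,j_3,k_0$. Here $j_2<j_3$ is an intermediate depth and $k_0$ is the level at which the induction starts.

### A. Ordered region: short scales

We begin at scales where the field is negligible. The aim is to show that the ends of long links are rarely exceptional.

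**Lemma 5.** *For $\eta$ small, $k$ large and $h\le4^{-k}$, we have $q_k\le2^{-ck}$ and $[u_Q]\le2^{-ck}$.*

*Proof.* Put $W=3Q$. All events used below fail with total probability at most $\ell^{-c}$. We may assume $\sum_W|B_x|<1$ and $N_W(W)\le C\ell^{1-\sigma}$.

*Step 1: stable sets.* Let $\phi(X)=\partial_WX-N_W(X)$. Call $X$ *stable* if $\phi(X)\le\phi(X')$ for all $X'\subset X$. The set of minus spins of a local ground state is stable, because flipping a subset cannot lower the energy and $\phi$ is integer valued.

Unions of stable sets are stable. Indeed, submodularity gives $\phi(X'\cup X)\le\phi(X')$ for stable $X$ and any $X'$; apply this to each member of the union in turn. Comparing a stable $X$ with $X\setminus I$ gives

$$\partial_I(X\cap I)\le N_I(X\cap I)\qquad(I\subset W).\tag{4}$$

*Step 2: a set cannot collect many links cheaply.* Put $\alpha=\sigma_0/20$, $R=\ell^{1-\alpha}$ and $r_0=\ell^{\sigma-3\alpha}$. Divide $W$ into dyadic blocks whose length $r$ is within a factor two of $\ell^{\sigma+\alpha}$. We claim that, for every interval $I$ made of blocks and every $\Gamma\subset I$,

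$$N_I(\Gamma)\le\tfrac12\partial_I\Gamma+C\sum_{x\in\Gamma}\max\{R,\operatorname{dist}(x,I^c)\}^{-\sigma}+C\ell^{1-\sigma-\alpha/2}.\tag{5}$$

Poisson tail bounds allow us to assume two things. First, for $R\le\Delta\le3\ell$, each block contains at most $Cr\Delta^{-\sigma}$ ends of links of length at least $\Delta$. Second, at most $CR^{1-\sigma}$ links leave $I$ from blocks within distance $R$ of $I^c$; these are covered by the last term of (5).

Call two links of length at least $R$ a *close pair* if they have ends in $W$ less than $r_0$ apart. The mean number of close pairs is at most $C\ell r_0R^{-2\sigma}\le C\ell^{1-\sigma-2\alpha}$. We may thus assume that there are at most $\ell^{1-\sigma-\alpha}$ of them. We also assume the conclusion of Lemma 3 in every block and in every interval $I\supset2Q$ made of blocks.

Consider a block at distance $\Delta\ge R$ from $I^c$ that contains $g$ sites of $\Gamma$. There are three cases.

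- If $g>r/2$, its contribution to $N_I(\Gamma)$ is at most $Cg\Delta^{-\sigma}$.
- If $r_0\le g\le r/2$, Lemma 3 applies since $r_0\ge r^{3/4}$. Then $\Gamma$ cuts at least $\ell^{8\alpha}$ bonds inside the block, whereas the contribution is at most $C\ell^{2\alpha}$.
- If $g<r_0$, each run of consecutive sites of $\Gamma$ contributes at most one, plus its number of close pairs. The number of runs is at most one plus half the number of ring bonds cut inside the block.

There are $O(\ell^{1-\sigma-\alpha})$ blocks, and summing over them proves (5).

*Step 3: all plus states at once.* Choose intervals $W=I_0\supset I_1\supset\dots\supset I_{k+3}\supset2Q$ made of blocks, with the ends of $I_\nu$ and $I_{\nu+1}$ about $\ell/(4(\nu+1)^2)$ apart. Put $\theta_\nu=\max\{3\eta2^{-\nu},\ell^{-\alpha/2}\}$. Consider the minus sets of those local ground states for which $Q$ is plus. We claim that any union of at most $2^\nu$ of them has at most $\theta_\nu\ell$ sites in $I_\nu$.

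For $\nu=0$ this is the definition. Let $X$ be a union of at most $2^{\nu+1}$ such sets. It is stable, and by induction $|X\cap I_\nu|\le2\theta_\nu\ell$. Combine (4) and (5), and average over the intervals $I$ between $I_{\nu+1}$ and $I_\nu$. For some such $I$,

$$\partial_I(X\cap I)\le N_I(X\cap I)\le C(\nu+1)\theta_\nu\ell^{1-\sigma}.\tag{6}$$

Note that $\nu+1\le C\ln(1/\theta_\nu)$. If $|X\cap I|>\theta_{\nu+1}\ell$, Lemma 3 and (6) would give $\theta_\nu^{-\sigma}\le C\ln^2(1/\theta_\nu)$. This is false for small $\eta$ and large $\ell$, which proves the claim.

The union $X^*$ of *all* these minus sets is already a union of at most $3\ell<2^{k+2}$ of them. The claim and (6), with $\nu=k+2$, give

$$|X^*\cap2Q|\le\ell^{1-\alpha/2},\qquad N_W(X^*\cap Q)\le Ck\,\ell^{1-\sigma-\alpha/2}.$$

The same holds with the signs exchanged. This proves (G1) and $u_Q\le\ell^{-c}$. Since $[u_Q^2]\le C$, the bound on $[u_Q]$ follows.

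*Step 4: property (G2).* By Step 3, applied to the pixels, we may assume that they are all clean. We also assume that $Q$ is regular and that the conclusion of Lemma 3 holds in each $3P$.

By (4), any local ground state breaks at most $C\ell^{1-\sigma}$ bonds in $W$. A mixed pixel $P$ has at least $c(\eta)|P|^{1-\sigma}$ broken bonds in $3P$. The union $Z$ of the mixed pixels therefore satisfies $|Z|\le C(\eta)2^{-\sigma j_3}\ell\le\tau\ell$ for large $j_3$. Regularity and (F) give $K(V_-,V_+)\le C\ell^{1-\sigma}$, and Lemma 4 applies. ∎

### B. Ordered region: all scales

**Proposition 6.** *Given $\delta$, one can choose $\eta$ and $j_1$, and then for every small $\tau$ the integers $j_2,j_3$, so that the following holds for all large $k_0$. If $k_0\le k\le n-3$, $h\le4^{-4k_0}$ and $h\le(1-\delta)h_*(\sigma,2^{k+2})$, then*

$$q_k\le k^{-1-\delta/2},\qquad[u_Q]\le\zeta .$$

*If also $k>4k_0$, then with probability at least $1-1/k$ every local ground state on $3Q$ admits a set $Z$ as in Sec. IV C with $|Z|\le\tau\ell$.*

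*Proof.* Lemma 5 covers $k\le4k_0$. Let $k>4k_0$, and assume the bound on $q_i$ for $k_0\le i<k$.

*Step 1: pixels are usually clean.* Let $P$ be a cell and let $j$ be a lower level. By (G1),

$$U_P\subset\bigcup_{Q'\subset P\text{ of level }j}U_{Q'}\ \cup\ \bigcup_{Q'\subset P\text{ bad, of level}>j}Q'.\tag{7}$$

Given the data of $3Q'$, a link from $x\in Q'$ that leaves $3Q'$ also leaves $3P$ with probability at most $C(|Q'|/|P|)^\sigma$. So for any $\Gamma\subset Q'$ determined by these data,

$$[w_P(\Gamma)]\le C\,\frac{|Q'|}{|P|}\,[w_{Q'}(\Gamma)].\tag{8}$$

For a cell $Q'$ of level $i$, a Poisson tail bound gives $[w_{Q'}(Q')\mathbf 1_{Q'\text{ bad}}]\le C'i^{-1-\delta/2}$. The second union in (7) therefore has mean weight at most $C'j^{-\delta/2}$. Taking $j=k_0$ and using Lemma 5 gives $[u_P]\le C'k_0^{-\delta/2}$ at all levels from $k_0$ to $k-1$. The same follows at level $k$ once $q_k$ is bounded.

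Now let $P$ be a pixel and take $j=\lceil(k-j_3)/2\rceil\ge k_0$. By (8), the weight of the first union in (7) has mean at most $\zeta/4$ if $k_0$ is large. Its variance is at most $6\sum[w_P(Q')^2]\le C'2^{-k/2}$. Chebyshev's inequality for the first union and Markov's for the second show that $P$ is unclean with probability at most $C'k^{-\delta/2}$.

*Step 2: a likely event.* Put $n_0=\lceil36/\delta\rceil$ and consider the following conditions.

- **(a)** $Q$ is regular.
- **(b)** $V$ contains at most $n_0$ unclean pixels, and at most $n_0$ bad cells of each level from $k-j_3$ to $k-j_2$.
- **(c)** $|Y_\Gamma|\le(1-\delta/2)c_\sigma A|\Gamma|^{1-\sigma}$ for every union $\Gamma$ of pixels in $V$.

By Finner's inequality, (b) fails with probability at most $C'k^{-3}$.

For (c), let $\Lambda$ be the value belonging to the length $2^{k+2}$, and put $v=\ln|\Gamma|$. We have $e^{(1-2\sigma)v}\ln\Lambda\ge\ln v$. This is clear if $v\le\Lambda$. Otherwise $\Lambda=(1/2-\sigma)^{-1}\ge2$, and the left side is at least $\ln\Lambda+v/\Lambda\ge\ln v$. By (2), a given $\Gamma$ therefore violates (c) with probability at most $2v^{-1-\delta}$.

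The number of sets $\Gamma$ depends only on $j_3$. Hence (a)–(c) fail with probability at most $C'k^{-1-\delta}\le k^{-1-\delta/2}$. It remains to show that they make $Q$ good. Fix a local ground state on $3Q$.

*Step 3: the undecided region is small.* Call a subcell of $Q'$ *active* if it and all its ancestors up to $Q'$ are good and mixed. The number of active subcells of depth $i$ is at most

$$2^{j_1}\,2^{-\lfloor i/j_1\rfloor}\,2^{i(1-\sigma)}.$$

This is trivial for $i<j_1$. For larger $i$ it follows by induction, on applying (G2) to $Q'$.

Let $Z$ be the union of the cells listed in (b) and of the pixels that are active in some cell of level $k-j_2$ in $V$. By (G1), $Z$ contains every mixed pixel. The cells $Q'$ making up $Z$ satisfy

$$\sum\Big(\frac{|Q'|}\ell\Big)^{1-\sigma}\le Cn_02^{-j_2/2}+3\cdot2^{j_1+j_2}\,2^{-\lfloor(j_3-j_2)/j_1\rfloor}\le\tau,$$

if first $j_2$ and then $j_3$ is chosen large. Thus $|Z|\le\tau\ell$ and $K(Z,Z^c)\le C\tau\ell^{1-\sigma}$.

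*Step 4: the energy inequality.* Let $I\subset V$ be an interval made of pixels, and put $\Gamma=V_-\cap I$. By (F), regularity and Step 3, the number $F$ in Lemma 1 satisfies

$$F\ge K(\Gamma,\Gamma^c)-K(\Gamma,I^c)-C\tau\ell^{1-\sigma}.$$

Also $N_\Gamma(\Gamma)\le K(\Gamma,\Gamma^c)+\tau\ell^{1-\sigma}$. Lemma 1 gives

$$K(\Gamma,\Gamma^c)\le2K(\Gamma,I^c)+Y_\Gamma+C\tau\ell^{1-\sigma}.\tag{9}$$

With $I=V$ and (c), we get $K(V_-,V_+)\le C\ell^{1-\sigma}$. Lemma 4 then gives (G2).

*Step 5: property (G1).* By symmetry let $Q$ be plus, so that $|V_-|\le4\eta\ell$. Average over the intervals $I$ made of pixels with $2Q\subset I\subset V$. One of them satisfies $K(\Gamma,I^c)\le C|V_-|\ell^{-\sigma}$.

The sharp fractional isoperimetric inequality [17] states that every $G\subset\mathbb R$ of finite measure satisfies

$$\int_G\int_{\mathbb R\setminus G}|x-y|^{-1-\sigma}\,dx\,dy\ge c_\sigma|G|^{1-\sigma},$$

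with equality for intervals. Regard $\Gamma$ as a union of unit intervals. Passing from integrals to sums costs $O(1)$ per boundary point, and the points $y\notin3Q$ contribute at most $C|\Gamma|\ell^{-\sigma}$. Since $d_{xy}\le|x-y|$,

$$K(\Gamma,\Gamma^c)\ge c_\sigma A|\Gamma|^{1-\sigma}-C|\Gamma|\ell^{-\sigma}-C'.$$

Inserting this and (c) into (9) gives $\delta|\Gamma|^{1-\sigma}\le C\eta\ell^{1-\sigma}$. As $1/(1-\sigma)\ge1+\sigma_0$, we obtain $|\Gamma|\le\eta\ell$ for $\eta$ small in terms of $\delta$. So $2Q$ contains at most $(\eta+2\tau)\ell\le\frac32\eta\ell$ minus spins, and both halves of $Q$ are plus. ∎

**Proof of part (i).** Choose $\tau$ small in terms of $a$, then $k_0$ large, then $h_0\le4^{-4k_0}$ small.

If $n\le4k_0$, then $\sum|B_x|<1$ with probability at least $1-2^{-4k_0}$, and in that case the ground state is uniform.

If $n>4k_0$, repeat Steps 1–4 with $V$, $I$ and $3Q$ all equal to the ring, and $\ell=L$. Replace (c) by $|Y_\Gamma|\le\tau L^{1-\sigma}$, which by (2) fails with probability at most $C'e^{-\tau^2/2h^2}$. Since $I^c$ is empty, (9) gives $K(V_-,V_+)\le C\tau L^{1-\sigma}$, and hence $|V_-||V_+|\le C\tau L^2$. By (F), all but $C\tau L$ spins have the same sign. The events used fail with arbitrarily small probability, so $m\ge1-a$. ∎

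### C. Borderline case $\sigma=1/2$ and its vicinity

Lemma 2 involves the ends of links rather than typical sites. We first show that this makes little difference. Define $\tilde\mu_k$ like $\mu_k$, as the probability that a uniformly chosen $x\in Q$ lies in $D_Q$, but with $N_Q(x)$ raised by one.

**Lemma 7.** *For every $\kappa>0$ there is $h_1>0$ such that $\tilde\mu_k\le\mu_k+\kappa$ whenever $h\le h_1$ and $2^k\ge h^{-4}$.*

*Proof.* Let $S=S_Q^+$, and let $S'\ge S$ be the ground state with $b_x$ raised by one. By symmetry, it suffices to show that $S'_x\ne S_x$ has probability at most $\kappa/2$.

Let $P\ni x$ be the cell whose length is the smallest power of two above $h^{-3}$. We regard it as a pixel of its ancestor $\hat P$, which lies $j_3$ levels higher. For small $h$, Proposition 6 with $\delta=1/2$ applies up to the level of $\hat P$, because $\ln\ln|\hat P|\ll h^{-2}$. Also $3\hat P\subset Q$ with probability $1-o(1)$ as $h\to0$.

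The state $S$ does not depend on $x$. So, except with probability $C\tau+o(1)$, the three pixels of $3P$ avoid $Z$. They are then clean and pure with one sign, and $S$ has at most $\frac\eta2|3P|$ spins of the other sign in $3P$.

The energies $E,E'$ of $S,S'$ differ by at most one. Gaussian integration by parts gives

$$\sum_{y\in3P}[S'_y-S_y]=h^{-2}\Big[(E-E')\sum_{y\in3P}B_y\Big]\le\frac{\sqrt{3|P|}}h=o(|P|).$$

Hence, except with a further probability $o(1)$, $P$ is pure with the same sign in $S$ and in $S'$.

If nevertheless $S_x\ne S'_x$, then $x$ is exceptional for the data of $3P$ with $N_{3P}(x)$ raised by one. A Poisson variable satisfies $[Nf(N)]=[N][f(N+1)]$, and $[N_{3P}(x)]\ge c|P|^{-\sigma}$. Averaged over $x$, this event therefore has probability at most $C[u_P]\le C\tau$. Choose $\tau$ small, and then $h_1$ small. ∎

**Proof of part (ii).** Here $o(1)$ refers to $\Lambda\to\infty$. Put

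$$k_*=\lfloor\Lambda/\ln\Lambda\rfloor,\qquad j=\lceil4\log_2\Lambda\rceil,\qquad T=\frac{\sqrt{2\ln\Lambda}}{1+\delta/2}.$$

Since $2^{k_*}/L\to0$, by (3) it suffices to show $\mu_{k_*}<a/2$. Suppose instead that $\mu_{k_*}\ge a/2$.

Take a cell $Q$ of level $k\in[k_*/2,k_*]$, and write $\mu=\mu_{k-j}\ge a/2$. The mean field $s$ in $Q$ is Gaussian with standard deviation $\varsigma=h/\sqrt\ell$; call its density $\gamma$. Since $\ell^{1/2-\sigma}\to1$ and $h\ge(1+\delta)h_*$,

$$\frac{[N_Q(Q)]}\ell=(1+o(1))\frac{c_\sigma A}h\,\varsigma\le\Big(1-\frac\delta4+o(1)\Big)T\varsigma.\tag{10}$$

Let $g(s)$ be the conditional mean of $|D_Q|/\ell$ given $s$, so that $\mu_k=\int g\gamma$.

In a subcell $Q'$ of depth $j$, conditioning on $s$ changes only the law of the mean field in $Q'$. It shifts that mean by $2^{-j/2}s/\varsigma$ standard deviations and multiplies its variance by $1-2^{-j}$. The change in total variation is at most $C\Lambda^{-2}(1+|s|/\varsigma)$. Since $D_Q\subset\bigcup D_{Q'}$,

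$$g(s)\le\bar g(s):=\mu+C\Lambda^{-2}(1+|s|/\varsigma).\tag{11}$$

Put $s_0=T\varsigma$. We claim that, for large $\Lambda$,

$$\int_{-s_0}^{s_0}g\,ds\le2s_0\mu\,(1-\delta/8).\tag{12}$$

Let $h_1$ be given by Lemma 7 for $\kappa=a\delta/32$. If $h>h_1$, Lemma 2 bounds the integral by $2[N_Q(Q)]/\ell=O(\varsigma)$, and (12) follows because $T\to\infty$.

If $h\le h_1$, apply Lemma 2 to the subcells $Q'$ and remove the conditioning as above. This gives

$$\int_{-s_0}^{s_0}g\,ds\le\frac2\ell\sum_{Q'}\sum_{x\in Q'}[N_Q(x)\mathbf 1_{x\in D_{Q'}}]+o(1)\frac{[N_Q(Q)]}\ell .$$

By the Poisson identity, each summand equals $[N_Q(x)]$ times the probability that $x\in D_{Q'}$ after $N_{Q'}(x)$ is raised by one. The two ring links leaving $Q$ are negligible.

The mean $[N_Q(x)]$ varies by a factor $1+o(1)$ within each subcell, except for the $2^{j/2}$ subcells nearest each end of $Q$. These carry a fraction $o(1)$ of $[N_Q(Q)]$. The double sum is therefore at most $(\tilde\mu_{k-j}+o(1))[N_Q(Q)]$. Lemma 7 applies, since $h^{-4}\le C\ln^2\Lambda\le2^{k-j}$. Together with (10), it proves (12).

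Now $\bar g-g\ge0$ everywhere, and $\gamma\ge\gamma(s_0)$ on $[-s_0,s_0]$. So (11) and (12) give

$$\mu_k\le\mu+C\Lambda^{-2}-\frac\delta4\,\mu\,s_0\gamma(s_0).$$

Here $s_0\gamma(s_0)=Te^{-T^2/2}/\sqrt{2\pi}\ge\Lambda^{-\beta}$, with $\beta=(1+\delta/2)^{-2}<1$. Consequently

$$\mu_k\le\mu_{k-j}-\frac{a\delta}{16}\Lambda^{-\beta}.$$

This step can be repeated at least $c\Lambda/\ln^2\Lambda$ times between the levels $k_*/2$ and $k_*$. For large $\Lambda$ the total decrease exceeds one, which is impossible. ∎

### D. Region without phase transition $\sigma>1/2$

Lemma 2 and Eq. (3) hold for every $\sigma$. For $\sigma>1/2$ we have $[N_Q(Q)]=o(\sqrt\ell)$, uniformly in $L$. Conditioning on the mean field in $Q$, whose density is at most $\sqrt\ell/(h\sqrt{2\pi})$, gives

$$\mu_k\le\frac{2[N_Q(Q)]}{h\sqrt{2\pi\ell}}\longrightarrow0\qquad(k\to\infty).$$

Letting first $L\to\infty$ and then $k\to\infty$ in (3) proves part (iii). ∎

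## VI. CONCLUSION AND OUTLOOK

The diluted random-field Ising ring has a ferromagnetic ground-state phase if and only if $\sigma<1/2$, for any positive density of long bonds. This answers the central question of Ref. [9], in the direction opposite to its numerical extrapolation. Equation (1) goes beyond the qualitative results known for deterministic couplings [3,5,6] by giving the threshold together with its constant.

The theorem also indicates why simulations suggested $h_c>0$ at $\sigma=1/2$. The finite-size threshold tends to zero only as $(\ln\ln L)^{-1/2}$, and between $L=2^8$ and $L=2^{19}$ the factor $\sqrt{\ln\ln L}$ changes from about $1.3$ to about $1.6$. Such a drift is easily mistaken for convergence to a positive value. We do not claim that the asymptotic formula is numerically accurate at these sizes.

Two questions remain open. For fixed $\sigma<1/2$, part (ii) shows that the magnetization above $(1+\delta)h_*$ is small, and tends to zero as $\sigma\uparrow1/2$, but not that it vanishes exactly. For the field at which it becomes exactly zero, we have therefore proved only the lower bound in (1). We also do not determine the critical exponents for $\sigma<1/2$, which would require control inside the window $h=(1+o(1))h_*$.

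## References

[1] Y. Imry and S.-k. Ma, Phys. Rev. Lett. **35**, 1399 (1975).

[2] J. Bricmont and A. Kupiainen, Phys. Rev. Lett. **59**, 1829 (1987).

[3] M. Aizenman and J. Wehr, Commun. Math. Phys. **130**, 489 (1990).

[4] A. J. Bray, J. Phys. C **19**, 6225 (1986).

[5] J. Ding, F. Huang and J. Maia, *Phase transitions in low-dimensional long-range random field Ising models*, arXiv:2412.19281.

[6] M. Cassandro, E. Orlandi and P. Picco, Commun. Math. Phys. **288**, 731 (2009).

[7] M. Cassandro, E. Orlandi and P. Picco, *Typical Gibbs configurations for the 1d random field Ising model with long range interaction*, arXiv:1011.6487.

[8] I. Balog, G. Tarjus and M. Tissier, *Critical behavior of the random-field Ising model with long-range interactions in one dimension*, arXiv:1407.4891.

[9] T. Dewenter and A. K. Hartmann, *Exact ground states of one-dimensional long-range random-field Ising magnets*, arXiv:1307.3987.

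[10] L. Leuzzi and G. Parisi, *Imry-Ma criterion for long-range random field Ising model: short-/long-range equivalence in a field*, arXiv:1303.6333.

[11] J. Ding and Z. Zhuang, Commun. Pure Appl. Math. **77**, 37 (2024).

[12] D. S. Fisher, J. Fröhlich and T. Spencer, J. Stat. Phys. **34**, 863 (1984).

[13] L. Caffarelli, J.-M. Roquejoffre and O. Savin, Commun. Pure Appl. Math. **63**, 1111 (2010).

[14] M. Aizenman and R. Peled, *A power-law upper bound on the correlations in the 2D random field Ising model*, arXiv:1808.08351.

[15] P. Dario, M. Harel and R. Peled, *Quantitative disorder effects in low-dimensional spin systems*, arXiv:2101.01711.

[16] H. Finner, Ann. Probab. **20**, 1893 (1992).

[17] R. L. Frank and R. Seiringer, J. Funct. Anal. **255**, 3407 (2008).
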